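\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{A Simple Algorithm for Noisy Broadcast under Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the noisy broadcast model with erasures, each of $n$ processors holds one
bit, everyone broadcasts one bit per round, and every reception is lost
independently with probability $p$. [Grossman, Haeupler, Mohanty; ICALP'18]
proved that $O(\log^* n)$ rounds are enough for every processor to learn every
bit with high probability.

We give a short proof of their theorem. Our algorithm is explicit and
deterministic: after a recursive call, each processor repeats its own bit and
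announces the parity of one line in a finite plane. The analysis is a single
induction, based on independence and the union bound. It gives
$O(\log^* n+\frac1{1-p})$ rounds, and the second term is necessary.
\end{abstract}

\section{Introduction}

A sender with a long message can protect it from noise at constant overhead by
encoding it. This is harder when the message is spread over a network, one bit
per processor, because the encoding must itself be computed over noisy channels.

El Gamal \cite{ElG87} posed a clean form of this question, in which $n$
processors broadcast bits and each reception is flipped independently with
constant probability. In that model the whole input can be learned with
$O(\log\log n)$ broadcasts per processor \cite{Gal88}, and this is optimal
\cite{GKS08}. Grossman, Haeupler and Mohanty \cite{GHM18} considered receptions
that are \emph{erased} rather than flipped. Their main theorem is that
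$O(\log^* n)$ rounds then suffice. This paper gives a simpler proof of it.

\subsection{Our results}

We show that $O(\log^* n+\frac1{1-p})$ rounds suffice for all processors to
learn the input with probability at least $1-n^{-5}$, where $p$ is the erasure
probability. The idea is as follows. Suppose that any given processor misses any
given bit with probability well below $1/d$. Then a processor can usually
compute a prescribed parity of $d$ bits, and a listener can usually solve that
parity for one missing bit. If each bit lies in $d$ such parities, and these $d$
attempts are independent, the probability of missing it drops to
$2^{-\Omega(d)}$. Lines in a plane provide the independence. Section
\ref{sec:main} contains the whole proof.

The algorithm of \cite{GHM18} is also recursive, but it needs a group to learn
its \emph{entire} input before the group can encode it. Some groups fail, and
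most of the work goes into repairing them. An equality test, built from an
\textsf{AND} protocol and an asymptotically good code, detects the failures. The
processors then agree on which groups failed and assign helpers to them. The
induction bounds two kinds of failure and uses several Chernoff bounds. We need
none of these ingredients. Our induction bounds one quantity, the probability
that one listener misses one bit, and nobody has to find out where failures
occurred.

The round bound is stated in \cite{GHM18} as
$O(\log^* n\cdot\log\frac1{1-p})$ for constant $p$, where the last factor must
be read as at least $1$. Ours implies it: for every constant $p$ and all large
$n$, we use at most $C\log^* n$ rounds with $C$ independent of $p$. Section
\ref{sec:lower} shows that our additive term cannot be avoided, so no bound that
is uniform in $p$ can be logarithmic in $\frac1{1-p}$. Appendix \ref{sec:extra}
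recovers two further features of the original algorithm, namely arbitrary
alphabets and a common verdict on failure.

\subsection{Related Work}

We know of no proof of the $O(\log^* n)$ bound other than that of \cite{GHM18}.
From that paper we keep the plan of recursing on groups of polylogarithmic size
and spending a constant number of rounds per level.

Having processors broadcast parities of other processors' bits goes back to
Gallager \cite{Gal88}. The closest precedent for our parity step is the erasure
protocol of Yang, Kar and Grover \cite{YKG16}. There, each bit is repeated
$O(\log\log n)$ times, and then each processor sends the parity of a
predetermined random set of about $\log n$ bits, or reports that it cannot. A
sink decodes by Gaussian elimination. Our algorithm can be viewed as replacing
their repetition phase by a recursive call. Graham, Ganesh and Piechocki
\cite{GGP21} obtain a constant number of rounds in a related model, but their
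packets carry coding coefficients, which do not fit in one-bit messages.

The coding ideas we use are classical. Recovering a bit from parity checks that
overlap only in that bit is the method of orthogonal checks \cite{Mas63}, and
finite geometries are a standard source of such checks \cite{Rud67}. Solving a
check with a single unknown is the usual decoding step for sparse erasure codes
\cite{LMSSS97}. Keeping errors independent by drawing the bits of a check from
different, previously decoded blocks is the idea behind Elias's iterated codes
\cite{Eli54}. Our contribution is to combine these so that each level of the
recursion serves both the senders and the receivers of the next.

\subsection{Notation and conventions}

Logarithms are to base $2$, and $\log^* n$ is the number of times $\log$ must be
applied to $n$ to reach a value of at most $1$.

\begin{definition}
In the \emph{erasure model} with parameter $0\le p<1$, the input is a string
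$X=x_1\ldots x_n\in\{0,1\}^n$, and processor $i$ starts with $x_i$. In a round,
every processor broadcasts one bit. Independently for each round, sender and
receiver, the receiver sees `?' with probability $p$ and the bit otherwise.
\end{definition}

A processor always hears itself, and a processor with nothing to say sends a
dummy bit. We write $q=1-p$. If a bit is broadcast $k$ times, a given receiver
misses all the copies with probability at most $p^k\le e^{-qk}$.

\medskip\noindent\textbf{Planes:}
Let $d$ be a power of two and let $\mathbb F_d$ be the field with $d$ elements.
A \emph{plane} is a set of $d^2$ processors labeled by $\mathbb F_d^2$. Its
processor $j=(a,b)$ \emph{owns} the line
\[
L_j=\{(t,\,at+b):t\in\mathbb F_d\},
\]
which consists of $d$ processors of the same plane. Each point lies on exactly
$d$ of these lines, one for each slope $a$. These $d$ lines have distinct
owners, and no two of them share a second point.

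\section{An $O(\log^* n)$ algorithm for learning the input}\label{sec:main}

In this section we prove the following.

\begin{theorem}\label{thm:main}
For every $0\le p<1$ and $n\ge2$, there is a deterministic algorithm in the
erasure model that takes $O(\log^* n+\frac1{1-p})$ rounds and has the following
guarantee. On every input $X$, with probability at least $1-n^{-5}$, all
processors learn $X$, and hence any function of $X$. The hidden constant is
absolute.
\end{theorem}

Algorithm \ref{alg:spread} spreads the inputs of a group $G$ of processors. Only
the members of $G$ speak, but \emph{all $n$ processors listen and decode}, and
the same holds in every recursive call. A call uses nothing except its members'
inputs and its own broadcasts. Since erasures never change a bit, every value
that a processor learns is correct.

\begin{algorithm}[H]
\caption{\textsc{Spread}$(G)$}\label{alg:spread}
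$G$ has $m=2^\ell$ members for an integer $\ell\ge1$, and $d$ is the least power
of two with $d\ge20\ell^4$.

\hrulefill

\begin{enumerate}
\item \textbf{Base Case:} If $d^3>m$, each member broadcasts its input
$\lceil10\ell/q\rceil$ times.

\item \textbf{Recursive Step:} Otherwise $d^3$ divides $m$. Arrange $G$ in a
fixed array with $d$ rows and $m/d$ columns, and cut each row into planes of
$d^2$ processors. Each bit sent in (b) and (c) is repeated
$\lceil2/(q\ell)\rceil$ times.
\begin{enumerate}
\item Run \textsc{Spread} on all the columns in parallel.
\item Each member broadcasts its own input.
\item Each member $j$ broadcasts two bits: $(1,\bigoplus_{k\in L_j}x_k)$ if it
now knows all the inputs on $L_j$, and $(0,0)$ otherwise.
\item Any processor that received $(1,y)$ from $j$, and knows all but one of the
inputs on $L_j$, computes the remaining one from $y$.
\end{enumerate}
\end{enumerate}
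\end{algorithm}

\begin{proposition}\label{prop:spread}
For every $i\in G$ and every processor $r$, in $G$ or not, the probability that
$r$ does not learn $x_i$ from \textsc{Spread}$(G)$ is at most $m^{-14}$. The
algorithm takes $O(\log^* m+1/q)$ rounds.
\end{proposition}

\begin{proof}
\textbf{Failure probability:} Fix the input, and use induction on $m$. In the
base case, $r$ misses $x_i$ with probability at most
$e^{-10\ell}\le2^{-14\ell}=m^{-14}$.

In the recursive step $\ell\ge2$, so each bit of (b) and (c) reaches a given
receiver with probability at least $1-e^{-2/\ell}\ge1/\ell$. Call a line $L_j$
through $i$ \emph{good} if both of the following hold:
\begin{enumerate}
\item In (a), both $j$ and $r$ learn all the inputs on $L_j\setminus\{i\}$.
\item In (b), $j$ receives $x_i$, and in (c), $r$ receives both bits from $j$.
\end{enumerate}
If $L_j$ is good, then $j$ sends its parity, and $r$ knows $x_i$ after (d).

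By induction and a union bound, Condition 1 fails with probability at most
$2d\cdot d^{-14}\le\frac12$. Condition 2 concerns later rounds, so it is
independent of Condition 1, and it holds with probability at least $1/\ell^3$.
Thus each line through $i$ is good with probability at least $1/(2\ell^3)$.

These $d$ events are mutually independent, because they are determined by
disjoint sets of erasures. Indeed, Condition 1 depends only on the erasures in
(a) of broadcasts \emph{sent by} the columns that meet $L_j\setminus\{i\}$. The
sets $L_j\setminus\{i\}$ are disjoint and lie in one row, so no column meets two
of them. Condition 2 depends only on the erasures from $i$ to $j$ in (b) and
from $j$ to $r$ in (c), and the owners $j$ are distinct. Hence
\[
\Pr[r\text{ does not learn }x_i]
\le\Bigl(1-\frac1{2\ell^3}\Bigr)^{d}
\le e^{-10\ell}\le m^{-14}.
\]

\textbf{Number of rounds:} We have $d<40\log^4m$. So the base case occurs only
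for $m$ below an absolute constant, and it takes $O(1/q)$ rounds. For the same
reason, two levels of recursion reduce any sufficiently large $m$ to less than
$\log m$, so there are $O(\log^* m)$ levels. A level with parameter $\ell$ adds
at most $3+6/(q\ell)$ rounds. Since $d^3\le m$, the parameter $\ell$ shrinks by
a factor of at least $3$ from each level to the next, so the terms $6/(q\ell)$
sum to $O(1/q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m$ be the largest power of two with $m\le n$, so that $n<2m\le m^2$. Run
\textsc{Spread} on the first $m$ processors, and then on the last $m$. Every
processor belongs to one of these groups. By Proposition \ref{prop:spread} and a
union bound over all pairs $(i,r)$, the probability that some processor misses
some bit is at most $n^2m^{-14}\le n^{-5}$.
\end{proof}

\section{An $\Omega(\frac1{1-p})$ lower bound}\label{sec:lower}

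A standard counting argument shows that the dependence on $p$ in Theorem
\ref{thm:main} is the right one. A similar bound for packets appears in
\cite{GGP21}.

\begin{proposition}
Let $n\ge2$. If processor $1$ outputs $X$ with probability at least $\frac34$
after $R$ rounds, for every input $X$, then $R\ge1/(2q)$.
\end{proposition}

\begin{proof}
Choose $X$ uniformly, and let $Z$ be the number of unerased bits that processor
$1$ receives from the others. Then $\mathbb E[Z]=qR(n-1)$, so
$\Pr[Z\ge n-1]\le qR$ by Markov's inequality. Now fix the erasure pattern and
any random coins. If $Z\le n-2$, the view of processor $1$, including $x_1$,
takes at most $2^{n-1}$ values, so its output is correct on at most half of the
inputs. Therefore $\frac34\le\frac12+\frac12qR$.
\end{proof}

\appendix
\section{Other alphabets and detecting failure}\label{sec:extra}

The algorithm of \cite{GHM18} has two more features. Neither is needed for
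Theorem \ref{thm:main}, and both are easy to add.

\medskip\noindent\textbf{Other alphabets:}
Suppose that inputs and messages are characters of a finite alphabet $\Sigma$
with $|\Sigma|\ge2$. Identify $\Sigma$ with the integers modulo $|\Sigma|$, and
replace each parity by a sum. The proof of Theorem \ref{thm:main} is unchanged.

\medskip\noindent\textbf{Detecting failure:}
Our processors never learn a wrong value, so each one knows whether it has all
of $X$. To make the verdict common, append the following version of the
\textsf{AND} protocol of \cite{GHM18}, with $k=\lceil12/q\rceil$. A processor is
\emph{alarmed} if it lacks an input bit or has heard an alarm. In each of two
phases, every processor broadcasts $k$ times whether it was alarmed at the start
of the phase.

If everyone knows $X$, nobody is ever alarmed. Otherwise, fix a processor that
lacks a bit. Its alarm has $n-1$ independent routes to any other processor: the
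direct one, and one through each third processor. Each route fails with
probability at most $2e^{-12}\le2^{-15}$. So everyone ends up alarmed, except
with probability at most $n2^{-15(n-1)}\le2^{-7n}$, which matches the guarantee
of \cite{GHM18}.

\end{document}
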